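\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Theorem*}{Theorem}

\newcommand{\hh}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the Nelli--Pipoli theorem on constant mean curvature hypersurfaces in $\hh^n\times\rr$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \noindent {\bf Abstract:}
Nelli and Pipoli proved that a compact embedded hypersurface of constant mean curvature in $\hh^n\times[0,\infty)$ is a disk when its boundary is a small, pinched, horoconvex hypersurface of $\hh^n\times\{0\}$. We derive their theorem from Alexandrov reflection and the second derivative test for two elementary functions. The smallness constant is explicit, and the pinching can be relaxed.}

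\section{Introduction}

A basic question on compact hypersurfaces of constant mean curvature is how far the boundary controls the topology; see \cite{L} for a recent list of problems.

A. Ros and H. Rosenberg \cite[Theorem 2]{RR} considered embedded surfaces in a halfspace of $\rr^3$, bounded by a strictly convex curve of the boundary plane. They proved that such a surface is a disk if its constant mean curvature is small enough in terms of the curve. Versions of this result were obtained by B. Semmler \cite{S} in $\hh^3$, and by B. Nelli and B. Semmler \cite{NS} for higher order mean curvatures in Euclidean space. V. Moraru and B. Nelli \cite{MN} studied the problem in $\hh^2\times\rr$.

The purpose of this paper is to give a simpler proof of the following theorem of B. Nelli and G. Pipoli \cite[Theorem 4.1]{NP}. The radii $r_{int}$ and $r_{ext}$ are defined in Section \ref{sec-refl}.

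\begin{Theorem*}
Let $M$ be a compact connected embedded hypersurface of $\hh^n\times\rr$, $n\geq2$, with constant mean curvature $H>\frac{n-1}{n}$ and with interior in $\hh^n\times(0,\infty)$. Suppose that $\Gamma=\partial M$ is a closed horoconvex hypersurface of $P=\hh^n\times\{0\}$, bounding a domain $\Omega$, and that
$$
2r_{int}>r_{ext},\qquad r_{ext}\leq\delta(n,H):=\frac{1}{1000\,nH}.
$$
Then $M$ is a topological disk. More precisely, either $M$ is a graph over $\Omega$, or $N=M\cap(\Omega\times(0,\infty))$ is a graph over $\Omega$ and $M\setminus N$ is a graph over a portion of the cylinder $\Gamma\times[0,\infty)$, along the geodesics normal to the cylinder.
\end{Theorem*}

The value of $\delta(n,H)$ is left unspecified in \cite{NP}. We shall in fact need only the inequality $250\,nH\,r_{ext}^3\leq r_{int}^2$, which allows any ratio $r_{ext}/r_{int}$ provided $\Gamma$ is small enough (see Theorem \ref{main}).

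The proof in \cite{NP} measures the reach of Alexandrov reflection by means of a hyperbolic lima\c con. It then compares $M$ with constant mean curvature spheres, horizontal cylinders and immersed annuli from \cite{BS}, and this requires asymptotic estimates of their radii and heights. The lima\c con and invariant barriers are also the tools of the later extensions to higher order mean curvatures, by Nelli, Pipoli and G. Russo \cite{NPR}, and to Weingarten surfaces of $\rr^3$, by Nelli, Pipoli and M. P. Tassi \cite{NPT}.

We keep the geometric outline of these works, which goes back to \cite{RR,S,NS}. If $M$ is not a graph, the region it encloses contains a wide cylinder that almost reaches $P$ and a thin one that does reach $P$, and together they keep the lower part of $M$ away from $\Omega\times\rr$. Two observations shorten the argument.
\begin{itemize}
\item Reflection in the bisector of two points is permitted as soon as the bisector misses a fixed convex set $K\subset\Omega$. Hence the lima\c con can be replaced by the triangle inequality.
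\item The barriers need not solve any equation. One paraboloid produces the wide cylinder. One inequality, which says that $M$ cannot turn around inside a thin slab, does the work of both the horizontal cylinders and the annuli.
\end{itemize}
Two more specific ideas also have precedents. The thin cylinder, due to Ros and Rosenberg, is centered here at the same point as in the Euclidean graph lemma of \cite[Section 4]{NPT}. Separating graphs from non-graphs, and then bounding the height of the latter from below, is the approach of \cite{MN}. No result of the papers just cited is used in the proof.

Section \ref{sec-refl} contains what we need from the reflection method. Section \ref{sec-test} introduces the two comparison functions, and Section \ref{sec-main} proves the theorem. The notation is collected in the Appendix.

\section{Alexandrov reflection}\label{sec-refl}

Throughout, $n\geq 2$ and $M\subset\hh^n\times\rr$ is a compact connected embedded hypersurface, smooth up to its boundary $\Gamma\subset P$. It has constant mean curvature $H>\frac{n-1}{n}$, and $M^\circ=M\setminus\Gamma$ lies in $\{t>0\}$. We identify $P$ with $\hh^n$, and write $d$ for its distance and $B(x,\rho)$ for its open balls.

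We assume that $\Gamma$ is \emph{horoconvex}, that is, its principal curvatures exceed $1$. It bounds a convex domain $\Omega$, with outer unit normal $\eta$. The radii $r=r_{int}$ and $R=r_{ext}$ are the largest $r$ and the smallest $R$ such that
$$
B(c_p,r)\subset\Omega\subset B(o_p,R)\qquad\text{for all }p\in\Gamma,
$$
where $c_p$ and $o_p$ lie on the inner normal geodesic at $p$, at distances $r$ and $R$ from $p$. Set
$$
K=\{z\in\hh^n:\ B(z,r)\subset\Omega\}.
$$

\begin{Lemma}\label{core}
One has $K=\bigcap_{p\in\Gamma}\overline B(o_p,R-r)$ and $\overline\Omega=\bigcup_{z\in K}\overline B(z,r)$. In particular $K$ is compact and convex.
\end{Lemma}

\begin{proof}
Any point $x$ lies on the normal geodesic through a nearest point $p\in\Gamma$. If $x\notin\Omega$, then $d(x,o_p)\geq R$. Thus $\Omega=\bigcap_pB(o_p,R)$, which gives the first formula. If $x\in\overline\Omega$, then either $x\in K$ or $x$ lies between $p$ and $c_p\in K$. This gives the second.
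\end{proof}

Let $W$ be the bounded open set with boundary $M\cup\Omega$, and let $\nu$ be the unit normal of $M$ pointing out of $W$. Put
$$
V=W\cup\big(\Omega\times(-\infty,0]\big),\qquad T=\max\{t:\ (q,t)\in M\text{ for some }q\in\Gamma\}.
$$
The set $V$ is open, and $\partial V=M\cup(\Gamma\times(-\infty,0])$.

The rest of this section is the classical reflection method \cite[Part II, Chapter VII]{H}. We give the details because our hyperplanes may cut $\Gamma$, where $M$ may be tangent to $P$. The next lemma serves only to handle such points.

\begin{Lemma}\label{normal}
As $m\in M^\circ$ tends to $p\in\Gamma$, the horizontal part of $\nu(m)$ is eventually nonzero, and its direction tends to $\eta(p)$.
\end{Lemma}

\begin{proof}
This is clear if $M$ is transverse to $P$ at $p$. Otherwise $M$ is, near $p$, the graph of a function $v(y,\rho)\geq0$, where $y\in\Gamma$ and $\rho\geq0$ is the distance from $\Gamma$ on one of its sides. We have $v(y,0)=0$ and $v_\rho(y,0)\geq0=v_\rho(p,0)$. So $v_{yy}$ and $v_{y\rho}$ vanish at $(p,0)$, and the mean curvature equation, with $v\geq 0$, gives $v_{\rho\rho}(p,0)=nH$. Hence $v_\rho\geq nH\rho/2$ and $v_y=o(\rho)$ as $(y,\rho)\to(p,0)$, and the direction of $\nabla v$ tends to $\partial_\rho$. Finally, the horizontal part of $\nu$ is a positive multiple of $\nabla v$ if $\partial_\rho=\eta$, and of $-\nabla v$ if $\partial_\rho=-\eta$.
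\end{proof}

\begin{Definition}{\em
An open halfspace $E$ of $\hh^n\times\rr$ is \emph{admissible} if either $E=\{t>t_0\}$ with $t_0>T/2$, or $\partial E$ is a totally geodesic vertical hyperplane and $\overline E\cap K=\emptyset$.}
\end{Definition}

We recall the tangency principle. Suppose that two hypersurfaces have the same unit normal at a common point, have the same constant mean curvature for that normal, and lie locally on one side of each other. Then they coincide near the point. This also holds at a common boundary point at which their inner conormals agree.

\begin{Lemma}\label{refl}
Let $E$ be admissible and let $\sigma$ be the reflection in $\partial E$. Then:
\begin{enumerate}
\item[(i)] $\sigma(\overline W\cap E)\subset V$;
\item[(ii)] along $M^\circ\cap\partial E$, the normal $\nu$ points strictly into $E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Admissibility has three consequences at the boundary.

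(a) If $E$ is horizontal, no point of $\overline W\cap E$ is reflected into $\Gamma\times(-\infty,0]$, because $\overline W$ misses $\Gamma\times(T,\infty)$. If $E$ is vertical, (i) holds at height zero: $\sigma$ moves each point of $\overline\Omega\cap E$ strictly closer to every point of $K$, hence into $\Omega$ by Lemma \ref{core}.

(b) If $p\in\Gamma\cap\partial E$, then $\eta(p)$ points strictly into $E$, because $c_p\notin\overline E$.

(c) $\sigma(\Gamma)\neq\Gamma$, because $\sigma(K)\neq K$.

Translate $E$ into itself along a geodesic orthogonal to $\partial E$. This gives admissible halfspaces $E_\lambda$, $\lambda\geq0$, with $E_0=E$ and reflections $\sigma_\lambda$. For large $\lambda$, (i) and (ii) are vacuous. It suffices to show that they pass to the limit as $\lambda$ decreases, and that they form an open condition.

Suppose that they hold for all parameters larger than $\lambda$. Then $\sigma_\lambda(\overline W\cap E_\lambda)\subset\overline V$. If (i) or (ii) fails at $\lambda$, then by (a) the hypersurface $M^\circ$ and its reflection have a one-sided tangency with the same normal, either off $\partial E_\lambda$ or on it. By the tangency principle and (a), a whole component $C$ of $M^\circ\cap E_\lambda$ is reflected into $M^\circ$. As in Alexandrov's theorem, the closure of $C\cup\sigma_\lambda(C)$ in $M^\circ$ is then also open in $M^\circ$. So $M$ is symmetric, against (c).

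Suppose now that (i) and (ii) hold at $\lambda$. For $\mu$ close to $\lambda$, consider the geodesics orthogonal to $\partial E_\mu$, oriented towards $E_\mu$. By (ii), (b) and Lemma \ref{normal}, in a fixed neighborhood $U$ of the compact set $M\cap\partial E_\lambda$ they can meet $M^\circ$ only by leaving $W$ transversally. This proves (ii) for $\mu$. Assume that (i) fails for a sequence $\mu_j\to\lambda$, at points $m_j\to m$. Then $\sigma_\lambda(m)\notin V$, so $m\in M\cap\partial E_\lambda$. For large $j$, the segment from $\sigma_{\mu_j}(m_j)\notin W$ to $m_j\in\overline W$ lies in $U$, and by (a) it lies in $\{t>0\}$. This is impossible, since such a segment can only leave $W$.
\end{proof}

\begin{Corollary}\label{move}
Let $(y,\tau)\in\overline W$ with $\tau>0$.
\begin{enumerate}
\item[(1)] If $d(x,z)<d(y,z)$ for all $z\in K$, then $(x,\tau)\in W$.
\item[(2)] If $\max\{0,T-\tau\}<t<\tau$, then $(y,t)\in W$.
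\end{enumerate}
\end{Corollary}

\begin{proof}
In both cases the bisector of the two points bounds an admissible halfspace containing $(y,\tau)$.
\end{proof}

\section{Two comparison functions}\label{sec-test}

Let $f$ be a smooth function near a point $m\in M^\circ$ of $\hh^n\times\rr$, and suppose that $f|_M$ has a local maximum at $m$. Then $\nabla f$ is normal to $M$ at $m$, and $0\geq\Delta_Mf=\tr_{T_mM}\nabla^2f\pm nH\langle\nabla f,\nu\rangle$. Hence
\begin{equation}\label{test}
\tr_{T_mM}\nabla^2f\leq nH|\nabla f|.
\end{equation}

\begin{Lemma}\label{parab}
Let $o\in\hh^n$ and $f=t+2H\,d(x,o)^2$. If $f|_M$ has a local maximum at $(x,t)\in M^\circ$, then $d(x,o)\geq\frac1{4H}$.
\end{Lemma}

\begin{proof}
The Hessian of $f$ is nonnegative, and it is at least $4H$ on horizontal unit vectors. The tangent space of $M$ contains $n-1$ orthonormal horizontal vectors. So \eqref{test} gives
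$$
2nH\leq4H(n-1)\leq nH\big(1+4H\,d(x,o)\big).\qedhere
$$
\end{proof}

\begin{Lemma}\label{slab}
Let $g$ be a smooth function on an open subset of $\hh^n$ with $|\nabla g|\equiv1$. Let $a>0$ and $f=g(x)+\frac{t^2}{2a}$. If $f|_M$ has a local maximum at a point $(x,t)$ with $0<t\leq a$, then
$$
\frac1a\leq3nH-2\Delta g(x).
$$
\end{Lemma}

\begin{proof}
At that point $\nu$ is parallel to $\nabla f=\nabla g+\frac ta\partial_t$. Thus $|\nabla f|\leq\sqrt2$ and $\langle\nu,\partial_t\rangle^2\leq\frac12$. Since $\nabla^2g(\nabla g,\cdot)=0$, inequality \eqref{test} yields
$$
\sqrt2\,nH\geq\Delta f-\nabla^2f(\nu,\nu)=\Delta g+\frac{1-\langle\nu,\partial_t\rangle^2}{a}\geq\Delta g+\frac1{2a}.\qedhere
$$
\end{proof}

\section{Main Theorem}\label{sec-main}

\begin{Theorem}\label{main}
Let $M$ and $\Gamma$ be as in Section \ref{sec-refl}, and assume that
\begin{equation}\label{small}
250\,nH\,r_{ext}^3\leq r_{int}^2.
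\end{equation}
Then one of the following holds:
\begin{enumerate}
\item $M$ is a graph over $\overline\Omega$.
\item There is a smooth function $u>0$ on $\overline\Omega$ such that $N=M\cap(\Omega\times(0,\infty))$ is the graph of $u|_\Omega$, and $M\setminus N$ is a graph over $\{(p,t):p\in\Gamma,\ 0\leq t\leq u(p)\}$ along the geodesics normal to $\Gamma\times\rr$.
\end{enumerate}
In both cases $M$ is a topological disk.
\end{Theorem}

\begin{Remark}{\em
If $2r>R$ and $R\leq\frac1{1000nH}$, then $250\,nHR^3\leq R^2/4<r^2$. So Theorem \ref{main} contains the theorem of the Introduction.}
\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
The two alternatives correspond to $T=0$ and $T>0$.

\begin{center}{\bf Case 1:} $T=0$.\end{center}

By Lemma \ref{refl}(ii), $\nu$ points strictly upward on all of $M^\circ$. So an upward half-line $\{x\}\times(0,\infty)$ can meet $M$ only by leaving $W$ transversally. It therefore meets $M$ once if $x\in\Omega$, and never if $x\notin\overline\Omega$. If $x\in\Gamma$, it misses $M$ because $T=0$. Hence $M$ is a graph over $\overline\Omega$, and in particular a disk.

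\begin{center}{\bf Case 2:} $T>0$.\end{center}

Choose $q\in\Gamma$ with $(q,T)\in M$, and write $o=o_q$, $c=c_q$. Let $h\geq T$ be the maximal height of $M$, and set
$$
\eps=18HR^2,\qquad s=\frac{r^2}{4R}.
$$
From \eqref{small} and $r\leq R$ we get
\begin{equation}\label{sizes}
\eps<\frac s{3n},\qquad s<r\leq R\leq\frac1{250\,nH}.
\end{equation}

\medskip
{\bf Claim A.} $h\geq\frac1{3nH}$. In particular $h>2\eps$.

Consider the horoball that contains $B(o,R)$ and has $q$ on its boundary. It is the set $\{g<0\}$ for a Busemann function $g$, with $|\nabla g|=1$ and $\Delta g=n-1$. The function $g+\frac{t^2}{2h}$ is nonpositive on $\Gamma$ and positive at $(q,T)$. So its maximum on $M$ is attained in $M^\circ$, and Lemma \ref{slab} gives $1/h\leq3nH$.

\medskip
{\bf Claim B.} $B(o,R+r)\times(\eps,h-\eps]\subset W$, and $T>\eps$.

Let $(y,\tau)$ be a maximum point on $M$ of
$$
f=t+2H\min\{d(x,o),3R\}^2 .
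$$
On $\Gamma$ we have $f\leq2HR^2<f(q,T)$, so $\tau>0$. Since $3R<\frac1{4H}$, Lemma \ref{parab} forces $d(y,o)\geq3R$. Consequently $\tau+\eps=\max_Mf\geq h$.

For $x\in B(o,R+r)$ and $z\in K\subset\overline B(o,R-r)$, the triangle inequality gives $d(x,z)<2R<d(y,z)$. So $(x,\tau)\in W$ by Corollary \ref{move}(1). As $T-\tau\leq h-\tau\leq\eps$, Corollary \ref{move}(2) gives $\{x\}\times(\eps,\tau]\subset W$. In particular $(q,\tau)\in W$, so there is a point of $M$ above it, and $T>\tau\geq h-\eps>\eps$.

\medskip
{\bf Claim C.} $B(c,s)\times(0,T]\subset W$.

The point of the convex set $K$ nearest to $q$ is $c$. So for $z\in K\setminus\{c\}$ the triangle $qcz$ has angle at least $\pi/2$ at $c$. Since $\hh^n$ has nonpositive curvature, $d(q,z)^2\geq d(c,z)^2+r^2$ for all $z\in K$. Therefore
$$
d(q,z)-d(c,z)\geq\frac{r^2}{d(q,z)+d(c,z)}\geq\frac{r^2}{4R}=s.
$$
Thus $d(x,z)<d(q,z)$ for all $x\in B(c,s)$ and $z\in K$. The claim follows by applying Corollary \ref{move}(1) to $(q,T)$, and then Corollary \ref{move}(2) to $(x,T)$.

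\medskip
{\bf Claim D.} $M$ does not meet $\overline\Omega\times(0,\eps]$.

Let $\Sigma=M\cap\{t\leq\eps\}$, a compact set containing $\Gamma$. For $z\in K$ put
$$
\varphi(z)=\min\{d(x,z):\ (x,t)\in\Sigma\}.
$$
The function $\varphi$ is continuous, and $B(z,\varphi(z))\subset\Omega$. We first show that
\begin{equation}\label{gap}
\text{if $\varphi(z)\geq s$, this minimum is attained only at points of $\Gamma$.}
\end{equation}
If not, the maximum on $\Sigma$ of $f=-d(x,z)+\frac{t^2}{2\eps}$ is larger than $-\varphi(z)$. A maximum point $(x,t)$ then satisfies
$$
t>0,\qquad s\leq\varphi(z)\leq d(x,z)<\varphi(z)+\eps/2 .
$$
So $x$ is within $\eps/2<r$ of $\Omega$, and $x\in B(o,R+r)$. By Claim B, $M$ coincides with $\Sigma$ near $(x,t)$, even if $t=\eps$. Hence Lemma \ref{slab} applies with $a=\eps$ and $g=-d(\cdot,z)$. Since
$$
-\Delta g(x)=(n-1)\coth d(x,z)\leq(n-1)\Big(1+\frac1s\Big)\leq nH+\frac ns,
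$$
and $5Hs\leq1$, it gives
$$
\frac1\eps\leq5nH+\frac{2n}s\leq\frac{3n}s .
$$
This contradicts \eqref{sizes} and proves \eqref{gap}.

Points of $K$ are at distance at least $r$ from $\Gamma$. So, by \eqref{gap}, $\varphi$ takes no value in $[s,r)$. By Claim C and $T>\eps$, we have $\varphi(c)\geq s$. As $K$ is connected, $\varphi\geq r$ on all of $K$. Now \eqref{gap} shows that $M$ misses $\overline B(z,r)\times(0,\eps]$ for every $z\in K$. These balls cover $\overline\Omega$ by Lemma \ref{core}, and the claim is proved.

\medskip
We can now conclude. Claims B and D give $\overline\Omega\times(0,h-\eps]\subset W$, and Claim A gives $h-\eps>T/2$. By Lemma \ref{refl}(ii), for each $x\in\overline\Omega$ the half-line $\{x\}\times(0,\infty)$ meets $M$ exactly once, transversally, at a height $u(x)$. The function $u$ is smooth by the implicit function theorem, and $N$ is its graph over $\Omega$.

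The set $(\hh^n\setminus\Omega)\times(0,\infty)$ is the disjoint union of the horizontal geodesic rays that start at the points $(p,t)\in\Gamma\times(0,\infty)$ in the direction $\eta(p)$. Since $\Omega$ is convex, the hyperplane orthogonal to such a ray at any of its points bounds an admissible halfspace, into which the ray points. By Lemma \ref{refl}(ii), the ray can meet $M$ only by leaving $W$ transversally. So it meets $M$ exactly once if $(p,t)\in\overline W$, that is, if $t\leq u(p)$, and otherwise it misses $M$. This is the required description of $M\setminus N$.

In particular the compact set $M\setminus N$ is homeomorphic to $\Gamma\times[0,1]$, and it meets the closed disk $\overline N$ exactly along the end $\partial\overline N$. Thus $M$ is a disk with a collar attached, hence a disk.
\end{proof}

\section*{Appendix: list of notations}

\begin{itemize}
\item[1)] Sets (Section \ref{sec-refl}):
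\begin{itemize}
\item[$K$:] the centers of the balls of radius $r$ contained in $\Omega$;
\item[$W$:] the open region enclosed by $M\cup\Omega$;
\item[$V$:] the union of $W$ and $\Omega\times(-\infty,0]$.
\end{itemize}
\item[2)] Heights:
\begin{itemize}
\item[$h$:] the maximal height of $M$;
\item[$T$:] the maximal height of $M$ over $\Gamma$;
\item[$\eps$:] $18HR^2$, the height of the base of the wide cylinder of Claim B.
\end{itemize}
\item[3)] Radii:
\begin{itemize}
\item[$r,R$:] the interior and exterior radii of $\Gamma$;
\item[$s$:] $r^2/(4R)$, the radius of the thin cylinder of Claim C.
\end{itemize}
\end{itemize}

\end{document}
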